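\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cml}{\mathsf{CML}}
\newcommand{\cpn}{\mathsf{CPN}}
\newcommand{\fo}{\mathsf{FO}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\sep}{.\;}

\title{A Short Proof of Generic Decidability\\ for the Colored Markings Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bouajjani, Dr\u{a}goi, Enea, Jurski
and Sighireanu that the $\exists^*\forall^*$ fragment of the colored markings
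logic ($\cml$) is decidable over every decidable color logic. We bound the
universal quantifiers of the input formula and evaluate it in one fixed
structure. Nothing has to be instantiated or guessed, and for nontrivial color
domains with equality the reduction takes polynomial time instead of
nondeterministic exponential time.

The original statement needs a convention on tokens that lie in no place: we
show that it is false if its definitions are taken literally. We prove it
under the convention used by the original proof, and also under a second one
that allows quantification over such tokens. We add a short proof that the
fragment is closed under $\post$ and $\pre$ images.
\end{abstract}

\section{Introduction}

A configuration of a network of processes can be viewed as a marking of a Petri
net. Each process is a token, its control location is a place, and its data are
colors attached to the token. Neither the number of tokens nor the set of colors
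need be finite. Bouajjani et al.~\cite{BDEJS} introduced the first-order logic
$\cml$ to describe such markings. Their main theorem
\cite[Theorem~4.1]{BDEJS} transfers decidability from the first-order logic of
the colors to the fragment $\Sigma_2$ of $\cml$. Up to equivalence, a closed
formula of this fragment has the form
\begin{equation}\label{eq-phi}
 \varphi \;=\; \exists\vec x\sep\exists\vec z\sep\forall\vec y\sep\phi,
\end{equation}
where $\vec x,\vec y$ are token variables, $\vec z$ are color variables, and
$\phi$ may quantify over colors but not over tokens.

The original proof establishes a small model property and then removes the
tokens in four stages. It instantiates $\vec y$ in all possible ways,
enumerates the partitions of $\vec x$, enumerates the places of their classes,
and replaces the colors of each class by fresh variables. The stages prepare
for the last one, which is sound only when it is known which variables denote
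the same token.

We avoid this preparation by making the place and the colors \emph{components}
of the token. Equal tokens then have equal colors automatically. Let $\UU$ be
the set of all triples (place, colors, tag), where the tag distinguishes tokens
that are otherwise identical. The proof consists of two observations:
(1)~$\varphi$ is satisfiable iff it is true in $\UU$ once the variables
$\vec y$ are bounded by the set $\{\vec x\}$, and (2)~a sentence about $\UU$,
read componentwise, is a sentence about colors.

One point in the statement requires care. In \cite{BDEJS}, token variables are
defined to range over an infinite set that includes the \emph{idle} tokens,
those that lie in no place. The proof, however, treats idle tokens as absent.
For instance, it declares $\exists x\sep\forall y\sep x=y$ satisfiable. No
other proof can close this gap, because under the literal definition the
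theorem is false (Section~\ref{sect-undec}). In Section~\ref{sect-dec} we prove
it with idle tokens absent, for all $\Sigma_2$ formulas and all decidable color
logics. The same proof works with the literal range of the quantifiers,
provided that infinitely many idle tokens share a default color.
Section~\ref{sect-post} proves the companion closure theorem
\cite[Theorem~7.1]{BDEJS}, which needs no change.

\subsection*{Related work:}
That a model of an $\exists^*\forall^*$ sentence can be cut down to its
witnesses is the classical observation behind the
Bernays--Sch\"onfinkel--Ramsey class \cite{BS,Ramsey}. We use it, as does
\cite{BDEJS}. The closest other proofs known to us concern array-based systems:
those of Ghilardi and Ranise \cite[Theorem~3.3]{GR} and of Calvanese et al.\
\cite[Lemma~D.3]{CGGMR}. Like \cite{BDEJS}, they instantiate the universal
variables and must also solve a problem that mixes indices with data. Our proof
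needs neither step. It relies instead on the decidability of the \emph{full}
first-order theory of the colors. This is the hypothesis of \cite{BDEJS} but
not of \cite{GR,CGGMR}, whose results we do not reprove.

The tools we use are standard. Lemma~\ref{lem-U} is a first-order
interpretation. Elad and Shoham \cite{ES} use interpretations of a similar kind
to represent models that depend on the input formula, whereas here one
structure serves all formulas. Viewing a configuration as a part of a fixed
background structure comes from embedded finite model theory \cite{Libkin}.
Replacing many instances of a formula by a bounded universal quantifier is a
familiar device of complexity theory \cite{SM}. Section~\ref{sect-post} applies
Floyd's assignment rule \cite{Floyd} and McCarthy's rule for reading an updated
array \cite{McCarthy}.

Our counterexample adapts an idea of Bonacina et al.\ \cite{BGNRZ}, who used
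Turing machines to build a theory in which constraint satisfiability is
decidable, but becomes undecidable over infinite models. The literal semantics
can express the existence of infinite cliques, a problem studied for linear
arithmetics in \cite{BGLZ}. We make no claim about the literal semantics over
these particular color logics.

\section{Colored Markings Logic}\label{sect-cml}

\subsection{Preliminaries}
We recall the definitions of \cite{BDEJS}. Fix a nonempty set $\CC$ of
\emph{colors} with operations $\Omega$ and relations $\Xi$. The first-order
logic of this structure is the \emph{color logic} $\fo(\CC,\Omega,\Xi)$. Fix
also $N\ge1$ and a finite set $\PP$ of \emph{places}, and put
$\PP_\bot=\PP\cup\{\bot\}$. A \emph{marking} is a map
\[ M:\NN\to\PP_\bot\times\CC^N, \]
which gives a place and a vector of colors to each \emph{token} $t\in\NN$. A
token is \emph{idle} if its place is $\bot$, and \emph{active} otherwise. There
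may be infinitely many active tokens.

\subsection{The logic and its fragments}
The logic $\cml(\CC^N,\Omega,\Xi)$ has token variables and color variables.
Terms are built with $\Omega$ from color variables and from the expressions
$\delta_k(x)$, $1\le k\le N$, which denote the colors of the token $x$. We
write $\delta(x)$ for the whole vector. The atoms are $\mathit{true}$, token
equalities $x=y$, place tests $p(x)$ with $p\in\PP_\bot$, and
$r(t_1,\dots,t_n)$ with $r\in\Xi$. Formulas are built with Boolean connectives
and with quantifiers of both sorts.

The class $\Sigma_0=\Pi_0$ consists of the prenex formulas without token
quantifiers. A $\Sigma_{n+1}$ formula is a $\Pi_n$ formula preceded by
existential quantifiers of either sort, and $\Pi_{n+1}$ is defined dually. For
satisfiability, free variables count as existentially quantified. Since
quantifiers within a block commute, every $\Sigma_2$ formula can then be
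written as \eqref{eq-phi}, its universal color quantifiers being moved
into~$\phi$.

\subsection{Satisfiability}
A marking has a \emph{reserve} if infinitely many of its idle tokens carry the
same color vector. For example, this holds when there are finitely many
processes and unused tokens have a default color. We distinguish three
problems.
\begin{itemize}
\item \emph{Active satisfiability:} does the formula hold in some marking, with
token variables ranging over the active tokens?
\item \emph{Satisfiability with a reserve:} does it hold in some marking with a
reserve, with token variables ranging over $\NN$?
\item \emph{Unrestricted satisfiability:} does it hold in some marking, with
token variables ranging over~$\NN$?
\end{itemize}
The third is the one defined in \cite[Section~2]{BDEJS}. The first is the one
decided in \cite[Section~4]{BDEJS}, where the witnesses are put in places of
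$\PP$ and the universal variables are instantiated by the witnesses only.

\section{Satisfiability Problem: The Unrestricted Case}\label{sect-undec}

This section shows why a convention on idle tokens is needed. The rest of the
paper does not depend on it.

\begin{theorem}\label{thm-undec}
There is a color logic $\fo(\CC,\emptyset,\{=,\preceq\})$ with a decidable
satisfiability problem such that unrestricted satisfiability is undecidable for
$\Pi_1$, and hence for $\Sigma_2$, already when $N=1$.
\end{theorem}

\begin{proof}
The idea is that an infinite supply of tokens can test whether a set of colors
is infinite. Let $h(n)\in\NN\cup\{\infty\}$ be the running time of the $n$th
Turing machine on the empty tape. Put
\[
 K_n=\{(n,i) : i\in\NN,\ i\le n+h(n)\},\qquad \CC=\bigcup_{n\in\NN}K_n,
\]
and let $(n,i)\preceq(n',i')$ iff $n\le n'$.

To decide a color sentence with at most $q\ge1$ quantifiers, consider the
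substructure $\CC_q=\{(n,i)\in\CC: i<q\}$. The sets $K_n$ and $K_n\cap\CC_q$
are equal or both have at least $q$ elements. So Duplicator wins the $q$-round
Ehrenfeucht--Fra\"{\i}ss\'e game on $\CC$ and $\CC_q$, by answering each new
element with a new element of the same $K_n$. The sentence thus has the same
value in both structures. Now $\CC_q$ is $\NN\times\{0,\dots,q-1\}$ minus a
finite set, which we compute by running the machines $n<q$ for $q$ steps. Hence
$\CC_q$ is effectively definable in $(\NN,\le)$, whose first-order theory is
decidable.

The set $K_n$ is defined by the color formula $\kappa_n(z)$ which says that
there is a strictly increasing chain of $n$ elements strictly below $z$, but
none of $n+1$ elements. The formula
\[
 \forall x,y\sep \kappa_n(\delta_1(x))\wedge
 \big(\delta_1(x)=\delta_1(y)\Rightarrow x=y\big)
\]
has a prenex form in $\Pi_1$. It says that $\delta_1$ is an injection of $\NN$
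into $K_n$. So it is satisfiable iff the $n$th machine does not halt.
\end{proof}

\section{Satisfiability Problem: Generic Decidability}\label{sect-dec}

We now prove the main theorem.

\begin{theorem}\label{thm-dec}
Suppose that satisfiability is decidable for $\fo(\CC,\Omega,\Xi)$, and let
$N\ge1$. Then \emph{(1)}~active satisfiability and \emph{(2)}~satisfiability
with a reserve are decidable for the fragment $\Sigma_2$ of
$\cml(\CC^N,\Omega,\Xi)$.
\end{theorem}

\begin{proof}
We reduce both problems to evaluating a sentence in
\[ \UU=\PP_\bot\times\CC^N\times\NN. \]
An element $(p,c,i)$ of $\UU$ is regarded as a token with place $p$ and colors
$c$. We call $i$ its \emph{tag}. Formulas of $\cml$ are interpreted in $\UU$ by
letting token variables range over $\UU$. As usual, we take the color logic to
include equality; Remark~\ref{rem-eq} covers the case where it does not.

\begin{lemma}\label{lem-U}
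Truth in $\UU$ is decidable for all closed formulas of $\cml$.
\end{lemma}

\begin{proof}
Replace each token variable by variables for its components. Then $\delta_k(x)$
is a color variable, $p(x)$ tests the first component, and $x=y$ is
componentwise equality. Tags are only compared for equality. So, if there are
$m$ token variables, tags may range over any set with more than $m$ elements:
when a tag is chosen, all that matters is which earlier tags it equals, and an
unused one is always available. Quantifiers over places and tags thus
abbreviate finite disjunctions and conjunctions, and we have a sentence of the
color logic.
\end{proof}

Every marking $M$ can be identified with a subset of $\UU$, by tagging the
tokens that have a given place and given colors with $0,1,2,\dots$ in order.
Let $\varphi$ be as in \eqref{eq-phi}. Since $\phi$ has no token quantifier,
its value at given tokens and colors is the same in $\UU$ as in any subset
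containing these tokens. Write $y\in\{\vec x\}$ for $\bigvee_i y=x_i$, and
$\forall\vec y\in W\sep\phi$ for
$\forall\vec y\sep(\bigwedge_j y_j\in W)\Rightarrow\phi$.

\smallskip\noindent\emph{Point (1):}
The formula $\varphi$ is actively satisfiable iff
\begin{equation}\label{eq-active}
 \UU\models\exists\vec x\sep\exists\vec z\sep
 \bigwedge_i\neg\bot(x_i)\ \wedge\ \forall\vec y\in\{\vec x\}\sep\phi .
\end{equation}
Indeed, the witnesses of $\varphi$ in a model are witnesses of
\eqref{eq-active}, because the range of $\vec y$ has only shrunk. Conversely,
given witnesses of \eqref{eq-active}, any marking whose set of active tokens is
a copy of $\{\vec x\}$ is a model of $\varphi$.

\smallskip\noindent\emph{Point (2):}
For $c\in\CC^N$, let $R_c=\{(\bot,c,i):i\in\NN\}$, a set defined by
$\bot(y)\wedge\delta(y)=c$. Then $\varphi$ is satisfiable with a reserve iff
\begin{equation}\label{eq-reserve}
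 \UU\models\exists c\sep\exists\vec x\sep\exists\vec z\sep
 \forall\vec y\in\{\vec x\}\cup R_c\sep\phi .
\end{equation}
Indeed, a model with a reserve contains some $R_c$, so again the range of
$\vec y$ has only shrunk. Conversely, given witnesses of \eqref{eq-reserve},
the set $\{\vec x\}\cup R_c$ is countably infinite. Numbering its elements
gives a model of $\varphi$ with a reserve.

\smallskip
Both \eqref{eq-active} and \eqref{eq-reserve} are decided by Lemma~\ref{lem-U}.
\end{proof}

\begin{remark}[Color logics without equality]\label{rem-eq}
The proof adds only equalities between whole color vectors, and these have a
definable substitute. For $c,c'\in\CC^N$, let $c\approx c'$ mean that, for each
atom $r(t_1,\dots,t_n)$ of $\varphi$ and each token variable $x$, the atom has
the same value for $\delta(x)=c$ as for $\delta(x)=c'$, whatever the values of
the color variables and of the other vectors $\delta(x')$. This is an
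equivalence relation, and its definition is a color formula computable from
$\varphi$. Let $D$ be a set of representatives. Replacing each color vector of
a marking by its representative preserves reserves, and it preserves the atoms
of $\varphi$ (change one vector $\delta(x)$ at a time). So the proof applies
with $D$ in place of $\CC^N$. In the resulting sentence, vectors of $D$ occur
only in atoms of $\varphi$ and in equalities between vectors. Its value is
therefore unchanged if they range over $\CC^N$ and these equalities are
replaced by~$\approx$.
\end{remark}

\begin{remark}
Point (2) also decides unrestricted satisfiability for every $\Sigma_2$ formula
whose truth is preserved by adding idle tokens. Indeed, any model acquires a
reserve if we rename each token $t$ as $2t$ and make the odd tokens idle and of
one color. This applies in particular when each token quantifier is bounded by
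a place of $\PP$.
\end{remark}

\paragraph{Complexity:}
Suppose that the color logic has equality and that $|\CC|\ge2$. Then the finite
quantifiers in Lemma~\ref{lem-U} need not be expanded. Represent a bit by two
color variables, according to whether they are equal. Represent a tag by
$\lceil\log_2(m+1)\rceil$ bits, and a place by a bit string, decoded through a
fixed surjection onto $\PP_\bot$. This turns \eqref{eq-active} and
\eqref{eq-reserve} into color sentences that contain a single translated copy
of $\phi$ and are computed in deterministic polynomial time. Conversely, a
prenex color sentence is a $\Sigma_0$ formula. So both problems are
polynomial-time equivalent to satisfiability in the color logic.

The reduction in \cite{BDEJS} takes nondeterministic exponential time. On the
other hand, it introduces no universal color quantifiers, which can be an
advantage for SMT solvers.

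\section{Computing Post and Pre Images}\label{sect-post}

We turn to the closure theorem. In this section token variables range over
$\NN$ and markings are arbitrary, exactly as in \cite{BDEJS}.

A \emph{constrained Petri net} ($\cpn$) is given by finitely many transitions
\[ p_1,\dots,p_a\ \hookrightarrow\ q_1,\dots,q_b\ :\ \psi \]
with $p_i,q_j\in\PP$. The guard $\psi$ has the free variables
$\vec v=(x_1,\dots,x_a,y_1,\dots,y_b)$, and each $y_j$ occurs only in terms
$\delta_k(y_j)$. Consider the two tuples of length $a+b$
\[
 \vec r=(p_1,\dots,p_a,\bot,\dots,\bot),\qquad
 \vec s=(\bot,\dots,\bot,q_1,\dots,q_b).
\]
The transition leads from $M$ to $M'$ if there are pairwise distinct tokens
$\vec v$ such that (1)~their places are $\vec r$ in $M$ and $\vec s$ in $M'$,
(2)~$M$ and $M'$ agree on all other tokens, and (3)~$\psi$ holds in $M$ when
the vectors $\delta(y_j)$ are read in $M'$. The maps $\post$ and $\pre$ give
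the one-step successors and predecessors of a set of markings.

\begin{theorem}\label{thm-post}
Let $n\ge1$. For a $\cpn$ with guards in $\Sigma_n$ and a closed formula
$\varphi\in\Sigma_n$, the $\post$ and $\pre$ images of the set of models of
$\varphi$ are effectively definable in $\Sigma_n$.
\end{theorem}

\begin{proof}
The idea is that a transition is an assignment to the tokens $\vec v$, so only
atoms have to be rewritten. Up to prenexing, $\Sigma_n$ is closed under
$\wedge$, $\vee$ and $\exists$. In particular, it suffices to treat one
transition. We assume that the variables $\vec v$ are not quantified in
$\varphi$ or $\psi$.

Let $\vec c$ and $\vec d$ each consist of $a+b$ vectors of fresh color
variables. They stand for the old and the new colors of $\vec v$. Given a
formula $\chi$, obtain $\chi\langle\vec r,\vec c\,\rangle$ as follows. In each
atom, read the place and colors of each token variable $u$ as
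\[
 \text{if $u=v_1$ then $(r_1,c_1)$, else if $u=v_2$ then $(r_2,c_2)$, \dots,
 else those of $u$,}
\]
and expand these conditionals into a Boolean combination of atoms. Token
equalities and quantifiers are left alone. For distinct tokens $\vec v$, the
new formula holds in a marking iff $\chi$ holds after the value of each $v_i$
is overwritten by $(r_i,c_i)$. This is true of atoms by construction, and
extends to all formulas because the two markings have the same tokens.

Let $\mathit{At}(\vec r)$ be
$\bigwedge_{i<j}v_i\ne v_j\wedge\bigwedge_i r_i(v_i)$, and let $\psi'$ be
$\psi$ with each $\delta(y_j)$ replaced by $d_{a+j}$. Conditions (1)--(3),
stated in $M$ and in $M'$ respectively, now give
\begin{align*}
 \varphi_{\pre}&=\exists\vec v\sep\exists\vec d\sep
   \mathit{At}(\vec r)\wedge\psi'\wedge\varphi\langle\vec s,\vec d\,\rangle,\\
 \varphi_{\post}&=\exists\vec v\sep\exists\vec c\sep
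   \mathit{At}(\vec s)\wedge
   \big((\varphi\wedge\psi')\langle\vec r,\vec c\,\rangle\big)
   [\delta(\vec v)/\vec d\,].
\end{align*}
Both formulas have prenex forms in $\Sigma_n$.
\end{proof}

\section{Applications in Verification}

A transition changes finitely many tokens, so its source has a reserve iff its
target has one. Theorems~\ref{thm-dec}(2) and~\ref{thm-post} can therefore be
combined as in \cite[Section~8]{BDEJS}. Over markings with a reserve, and for
guards in $\Sigma_2$, they decide (1)~Hoare triples with a $\Sigma_2$
precondition and a $\Pi_2$ postcondition, (2)~bounded reachability between
$\Sigma_2$ definable sets, and (3)~whether a Boolean combination of $\Sigma_1$
formulas is an inductive invariant for a $\Sigma_2$ initial condition. In each
case, a counterexample or a run exists iff a computable $\Sigma_2$ formula is
satisfiable with a reserve.

\section{Conclusion}

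Once a token is identified with its place, its colors and a tag, satisfiability
in $\Sigma_2$ becomes the evaluation of one sentence in one structure. This
gives the generic decidability theorem directly, together with a polynomial
reduction to the color logic. The argument needs idle tokens either to be
absent or to include a reserve, and Theorem~\ref{thm-undec} shows that the
theorem fails without some such convention.

\end{document}
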